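# The structure of higher equivariant excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group and $J$ a finite $G$-set with $n$ orbits. We show that Dotto's $J$-excision lies between Goodwillie's $(n-1)$-excision and $n$-excision. For reduced functors it is equivalent to $n$-excision together with a stability condition on the $n$-th cross effect. We deduce a formula for the $J$-excisive approximation, determine all implications between the excision conditions for reduced functors, and prove Dotto's convergence theorem for arbitrary functors. We then classify all $J$-homogeneous functors. For functors from pointed $G$-spaces to genuine $G$-spectra the classification is by spectral Mackey functors, as Dotto proposed.

## 1. Introduction

### 1.1. Previous results

Dotto [D] attached to each finite $G$-set $J$ a notion of $J$-excision, extending the linear theory of Blumberg [Bl] and Dotto–Moi [DM]. His basic theorem constructs a universal $J$-excisive approximation $F\to P_JF$. Hilman and Linskens [HL] extended this construction to parametrised ∞-categories.

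Put $n=|J/G|$. The best results known to me on the structure of these approximations are the following, all from [D].

* **Comparison.** $J'$-excision implies $J$-excision if some $G$-map $J'\to J$ is injective on orbits (2.16). The $n$-th cross effect of a $J$-excisive functor is equivariantly multilinear (3.23), and diagonals of such multilinear functors are $J$-excisive (3.19).
* **Convergence.** For endofunctors of pointed $G$-spaces *that commute with fixed points*, the towers $\{P_{J_i}F\}$ have the same limit as the Goodwillie tower (2.38). Convergence without this hypothesis is left open (2.41).
* **Classification.** A functor is *$J$-homogeneous* if it is $J$-excisive and $P_{J'}F\simeq *$ for all $G$-subsets $J'\subsetneq J$. Those that also satisfy $P_{n-1}F\simeq *$ are classified on a subcategory of $G$-spaces (3.26). A general classification by spectral Mackey functors is proposed but not proved (3.27(iv)).

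There are non-equivariant precedents. Stoll [St] compared excision for other diagram shapes with Goodwillie's. Polynomial functors have been described through finite sets and surjections by Pirashvili [P], Arone–Ching [AC], Glasman [Gl] and Barthel–Hilman–Konovalov [BHK].

### 1.2. New results

Let $F:\mathcal C\to\mathcal D$ be a $G$-functor, that is, a compatible family of functors $\mathcal C^H\to\mathcal D^H$ for $H\le G$. The standing hypotheses are in §2. We call $F$ *$n$-excisive* if each of these functors is $n$-excisive in Goodwillie's sense. Whenever we speak of reduced functors, $\mathcal C$ and $\mathcal D$ are pointed.

A reduced functor is *$J$-stable* if $F\to\Omega^JF\Sigma^J$ is an equivalence, where loops and suspension refer to the representation $\mathbb R^J$. A functor of several variables is $J$-stable if it is so in each variable. Let $\mathrm{Iso}(J)$ be the set of stabilisers of vectors in $\mathbb R^J$.

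For reduced $F$, Goodwillie's theory gives a symmetric multilinear functor $M_nF:\mathcal C^{\times n}\to\mathrm{Sp}(\mathcal D)$, with values in the fibrewise stabilisation, and a fibre sequence
$$P_nF\to P_{n-1}F\to\langle\Sigma M_nF\rangle,\qquad\text{where }\ \langle M\rangle(X)=\Omega^\infty\big(M(X,\dots,X)_{h\Sigma_n}\big).$$
The universal $J$-stable functor under $M$ is
$$L_JM(X_1,\dots,X_n)=\operatorname{colim}_r\ \Omega^{rnJ}M(\Sigma^{rJ}X_1,\dots,\Sigma^{rJ}X_n).$$

**Theorem A (structure).** *Let $J$ have $n\ge1$ orbits.*

1. *Every $(n-1)$-excisive $G$-functor is $J$-excisive, and every $J$-excisive $G$-functor is $n$-excisive.*
2. *A reduced $F$ is $J$-excisive if and only if it is $n$-excisive and $\mathrm{cr}_nF$ is $J$-stable.*
3. *For reduced $F$ there is a natural equivalence*
$$P_JF\simeq\operatorname{fib}\big(P_{n-1}F\to\langle\Sigma M_nF\rangle\to\langle\Sigma L_JM_nF\rangle\big).$$
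4. *Let $J'$ have $m\geq 1$ orbits. For reduced functors, $J'$-excision implies $J$-excision if $m<n$, or if $m=n$ and $\mathrm{Iso}(J)\subseteq\mathrm{Iso}(J')$. For functors of pointed $G$-spaces the implication fails in all other cases.*

The second half of (1) and the "only if" part of (2) are due to Dotto. We include their short proofs. By (4), the approximation $P_JF$ of a reduced functor depends only on $n$ and $\mathrm{Iso}(J)$. For example, $P_JF\simeq P_{nG}F$ as soon as one orbit of $J$ is free.

**Theorem B (convergence).** *Let $F$ be any $G$-functor, and let $J_1,J_2,\dots$ be finite $G$-sets with strictly increasing numbers of orbits. The functors $P_{J_i}F$ form a tower under $F$ that is pro-equivalent to the Goodwillie tower. In particular $\lim_iP_{J_i}F\simeq\lim_nP_nF$, and the two towers converge at exactly the same objects.*

**Theorem C (homogeneous functors).** *Let $\mathcal C,\mathcal D$ be pointed and let $J$ have $n\ge2$ orbits. Taking the fibre of $k$ identifies the ∞-category of triples $(M',M,k)$ below with that of $J$-homogeneous functors:*

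* *$M'$ is symmetric $(n-1)$-linear, and $L_{J\setminus o}M'\simeq0$ for every orbit $o\subseteq J$;*
* *$M$ is symmetric $n$-linear and $J$-stable;*
* *$k:\langle M'\rangle\to\langle\Sigma M\rangle$ is a natural transformation.*

Dotto's strongly homogeneous functors are the case $M'=0$. For $n=1$, the $J$-homogeneous functors are the reduced $J$-stable ones.

For spectrum-valued functors the classification is combinatorial. A *pair* $(H,S)$ consists of a subgroup $H\le G$ and a nonempty finite $H$-set $S$. Let $\mathscr Z_J$ be the class of pairs such that

* $|S/H|<n$, or
* $|S/H|=n$, and $|J/H_s|=|J/H|$ for the stabiliser $H_s$ of every $s\in S$.

Put $\mathscr F_J=\mathscr Z_J\setminus\bigcup_{J'\subsetneq J}\mathscr Z_{J'}$. Spectral Mackey functors on such classes are defined in §5.1. They have restrictions and transfers for subgroups, and are covariant in surjections of $H$-sets.

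**Theorem D (Mackey functors).** *For $G$-functors from finite pointed $G$-complexes to genuine $G$-spectra, and every nonempty finite $G$-set $J$, cross effects give equivalences*
$$\{\text{reduced }J\text{-excisive functors}\}\simeq\mathrm{Mack}(\mathscr Z_J),\qquad\{J\text{-homogeneous functors}\}\simeq\mathrm{Mack}(\mathscr F_J).$$

The class $\mathscr F_{nG}$ consists of the nontrivial $H$-sets with $n-1$ orbits and the trivial $H$-sets with $n$ elements. These are the objects Dotto predicted.

His proposal was phrased for space-valued functors and presupposes that they admit genuine deloopings. In §6 we show that such deloopings need not exist. Theorem C covers the space-valued case.

## 2. Conventions and quoted results

### 2.1. $G$-categories

A *$G$-category* is a functor from the opposite of the orbit category to ∞-categories. We use parametrised limits, colimits and Kan extensions as in [Sh, HL]. A poset $I$ with $G$-action is regarded as the $G$-category $G/H\mapsto I^H$.

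Throughout, $\mathcal C$ has finite $G$-colimits and a terminal object. The target $\mathcal D$ has finite $G$-limits and sequential colimits, and these commute. A homotopy functor between $G$-model categories as in [D] gives a $G$-functor of this kind, and $P_J$ is given by the same formula in both settings.

The fibrewise stabilisation $\mathrm{Sp}(\mathcal D)$ satisfies the same hypotheses as $\mathcal D$. Its finite $G$-limits are exact and preserve sequential colimits, so they commute with homotopy orbits by finite groups.

### 2.2. Cubes

For a finite $H$-set $I$, an *$I$-cube* is an $H$-functor $X$ on the poset $\mathcal P(I)$ of subsets. The vertex $X_U$ is an object over the stabiliser $H_U$. The cube is *cartesian* if $X_\emptyset$ is the $H$-limit over the poset $\mathcal P_0(I)$ of nonempty subsets. *Cocartesian* is defined dually.

We use the standard cofinality, Fubini and covering theorems ([DM, 2.25–2.26], [D, A.2]) in the following forms.

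**(C1)** Restriction along an equivariant left adjoint between posets does not change limits. In particular, if $q:I\to I'$ is surjective, an $I'$-cube $X$ is cartesian if and only if $U\mapsto X_{q(U)}$ is.

**(C2)** The colimit over a union of two invariant downward closed subposets is the pushout of their colimits under the colimit over their intersection. The dual statement holds for limits.

**(C3)** Let $I=A\sqcup B$, with $A\neq\emptyset$ and $B$ invariant. By (C1) and (C2), an $I$-cube $X$ is cartesian if and only if
$$\begin{array}{ccc}X_\emptyset&\to&\lim_{U\in\mathcal P_0(A)}X_U\\ \downarrow&&\downarrow\\ \lim_{W\in\mathcal P_0(B)}X_W&\to&\lim_{U,W}X_{U\cup W}\end{array}$$
is a pullback. Hence a cube that is constant in the $A$-direction is cartesian, because $\mathcal P_0(A)$ is equivariantly contractible. In the pointed case, total fibres can be computed iteratively, and the total fibres in the $B$-direction of a cartesian cube form a cartesian $A$-cube.

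### 2.3. Excision

Let $I$ be a finite $G$-set and $\sigma\subseteq\mathcal P(I)$ a nonempty, invariant, downward closed subposet. A cube is *$\sigma$-cocartesian* if it is left Kan extended from $\sigma$, that is,
$$X_U\simeq\operatorname{colim}_{\sigma(U)}X,\qquad\sigma(U)=\sigma\cap\mathcal P(U).$$
Such cubes are closed under colimits. For invariant $A\subseteq I$, a cube of the form $U\mapsto Z_{U\cap A}$ is left Kan extended from $\mathcal P(A)$.

A $G$-functor is *$\sigma$-excisive* if, over every subgroup, it takes $\sigma$-cocartesian cubes to cartesian cubes. Let $\Lambda X$ be the $\sigma$-cocartesian cube with value $X$ at $\emptyset$ and terminal value on the rest of $\sigma$. Put $T_\sigma F(X)=\lim_{\mathcal P_0(I)}F(\Lambda X)$.

**(E)** [HL, Theorem A; cf. D, 2.20] The functor $P_\sigma=\operatorname{colim}_rT_\sigma^r$ is the reflection onto the $\sigma$-excisive functors.

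By this formula, $P_\sigma$ preserves finite limits. Dotto's *$J$-excision* is the case $I=J_+=J\sqcup\{+\}$ and
$$\sigma=\mathrm{St}=\{U: U\subsetneq o_+\text{ for some }G\text{-orbit }o\subseteq J\}.$$
We call the corresponding cubes *strongly cocartesian*. This agrees with [D, 2.1] by transitivity of Kan extensions, adding subsets in order of cardinality. By convention $P_\emptyset=P_0$.

We also use $\sigma=\mathcal P(J_+)\setminus\{J_+\}$. For reduced $F$, the map $F\to T_\sigma F$ is then $F\to\Omega^JF\Sigma^J$ [D, 1.3, 2.22]. So (E) gives:

**(S)** A reduced functor is $J$-stable if and only if it takes cocartesian $J_+$-cubes to cartesian cubes. The reflection onto such functors is $\operatorname{colim}_r\Omega^{rJ}F\Sigma^{rJ}$.

By currying, (S) applies to each variable of a functor of $n$ variables. These $n$ reflections commute, and their composite is $L_J$. Since $J$-stability is invariant under permuting the variables, $L_J$ induces a reflection on symmetric multilinear functors.

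### 2.4. Goodwillie's theorems

We use the following results for pointed $\mathcal C,\mathcal D$ and $n\ge1$ ([Go]; in this generality [HA, §§6.1.2–6.1.4]).

**(G1)** Consider the maps $k:E\to R$ with $E$ reduced and $(n-1)$-excisive and $R$ $n$-homogeneous. Taking fibres is an equivalence from the ∞-category of such maps to that of reduced $n$-excisive functors, and $E\simeq P_{n-1}\operatorname{fib}(k)$.

**(G2)** The functor $M\mapsto\langle M\rangle$ is an equivalence from symmetric multilinear functors $\mathcal C^{\times n}\to\mathrm{Sp}(\mathcal D)$ to $n$-homogeneous functors. Moreover $\mathrm{cr}_n\langle M\rangle\simeq\Omega^\infty M$, and $\Omega^\infty$ induces an equivalence on multilinear functors.

These statements carry over to $G$-functors. Indeed, the ∞-category of $G$-functors is the limit of the categories $\mathrm{Fun}(\mathcal C^H,\mathcal D^K)$ over the twisted arrows $G/K\to G/H$. Restrictions preserve finite colimits in $\mathcal C$, and finite limits and sequential colimits in $\mathcal D$. So the transition functors commute with $P_n$, fibres, $\Omega^\infty$, $\mathrm{cr}_n$ and $\langle-\rangle$, and we may take the limit of the equivalences.

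## 3. Interleaving and convergence

Let $o_1,\dots,o_n$ be the orbits of $J$, and let $p:J_+\to\{1,\dots,n\}_+$ be the quotient map.

**Proof of Theorem A(1).** Let $F$ be $(n-1)$-excisive and let $X$ be a strongly cocartesian $J_+$-cube over $H$. We translate $X$, as in Rezk's argument [R], but by whole orbits. For $U\subseteq J_+$ and $W\subseteq\{1,\dots,n\}$, put
$$Y(U,W)=X_{U\cup p^{-1}W}.$$

We claim that $Y(U,-)$ is an ordinary strongly cocartesian $n$-cube in $\mathcal C^{H_U}$. Let $U'=U\cup p^{-1}W$ and let $i,j\notin W$ be distinct. No member of $\mathrm{St}$ meets both $o_i$ and $o_j$. Therefore
$$\mathrm{St}(U'\cup o_i)\cup\mathrm{St}(U'\cup o_j)=\mathrm{St}(U'\cup o_i\cup o_j),$$
and the two posets on the left intersect in $\mathrm{St}(U')$. All of these posets are $H_U$-invariant. By (C2), every square face of $Y(U,-)$ is a pushout, as claimed.

Since $F$ is $(n-1)$-excisive, the map of $J_+$-cubes
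$$FX\longrightarrow\lim_{W\ne\emptyset}FY(-,W)$$
is an equivalence. For $W\neq\emptyset$, the cube $FY(-,W)$ is constant in the direction of $p^{-1}W$, so it is cartesian by (C3). Thus $FX$ is a finite limit of cartesian cubes, and is cartesian.

Now let $F$ be $J$-excisive and let $X$ be an ordinary strongly cocartesian cube in $\mathcal C^H$ indexed by $\{1,\dots,n\}_+$. The cube $U\mapsto X_{p(U)}$ is the wide pushout, under the constant cube $X_\emptyset$, of the cubes $U\mapsto X_{p(U)\cap\{i\}}$. Each of these is left Kan extended from $\mathcal P(p^{-1}(i))\subseteq\mathrm{St}$. So $U\mapsto X_{p(U)}$ is strongly cocartesian, and $F$ takes it to a cartesian cube. By (C1), $FX$ is cartesian. ∎

**Proof of Theorem B.** Put $n_i=|J_i/G|$. By A(1) there is a chain of reflective subcategories of excisive functors
$$\mathrm{Exc}_{J_1}\subseteq\mathrm{Exc}_{n_1}\subseteq\mathrm{Exc}_{J_2}\subseteq\mathrm{Exc}_{n_2}\subseteq\cdots.$$
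The reflections form a tower under $F$:
$$\cdots\to P_{n_2}F\to P_{J_2}F\to P_{n_1}F\to P_{J_1}F.$$
Both $\{P_{J_i}F\}$ and $\{P_{n_i}F\}$ are cofinal in it, and the latter is cofinal in the Goodwillie tower. The maps are essentially unique under $F$, so they agree with Dotto's whenever his are defined. ∎

## 4. The top cross effect

### 4.1. Stability depends only on isotropy

The next lemma is a version for functors of Lewis's change of universe theorem [Le].

**Lemma 4.1.** *If a reduced functor is $J'$-stable and $J''$-stable, it is $(J'\sqcup J'')$-stable. If it is $J'$-stable, $J'\neq\emptyset$, and $\mathrm{Iso}(J)\subseteq\mathrm{Iso}(J')$, then it is $J$-stable.*

*Proof.* For a finite pointed $G$-complex $A$, let $T_AF(X)=F(A\wedge X)^A$. Let $t_A(F):F\to T_AF$ be adjoint to the assembly map. The map $t_{A\wedge B}(F)$ is the composite of $t_A(F)$ and $T_A(t_B(F))$. This proves the first assertion.

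Conversely, suppose that $t_{A\wedge B}(F)$ is an equivalence, and consider
$$F\xrightarrow{t_A}T_AF\xrightarrow{t_B}T_BT_AF\xrightarrow{t_A}T_AT_BT_AF.$$
Up to permuting smash factors, the first two maps compose to $t_{A\wedge B}(F)$ and the last two compose to $T_A(t_{A\wedge B}(F))$. By two-out-of-six, $t_A(F)$ is an equivalence.

Put $V=\mathbb R^J$ and $W=\mathbb R^{J'}$. It now suffices to find a finite $B$ with $S^V\wedge B\simeq S^{rW}$ for some $r$.

Let $\mathrm{SW}_W$ be the Spanier–Whitehead category obtained from finite pointed $G$-complexes by inverting $S^W$. It is symmetric monoidal, and it is stable because $W^G\ne0$. If $H\in\mathrm{Iso}(J')$, then $G/H$ embeds in $W$. The Pontryagin–Thom collapse $S^W\to G/H_+\wedge S^W$ and the Kronecker pairing then make $G/H_+$ self-dual in $\mathrm{SW}_W$. All cells of $S^V$ have such isotropy, so $S^V$ is dualisable.

Represent its evaluation map by a $G$-map $e:S^V\wedge B\to S^{rW}$. Taking $H$-fixed points is a symmetric monoidal functor from $\mathrm{SW}_W$ to finite spectra. So $e^H$ represents the evaluation map of a sphere, and is a stable equivalence. After two more suspensions by $W$, all fixed-point spaces are simply connected. Then $e$ is a $G$-equivalence by Whitehead's theorem. ∎

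In particular, a functor is $J$-stable if and only if it is $o$-stable for every orbit $o\subseteq J$.

### 4.2. Cross effects and diagonals

The next two lemmas correspond to [D, 3.23 and 3.19].

**Lemma 4.2.** *If $F$ is reduced and $J$-excisive, then $\mathrm{cr}_nF$ is $J$-stable.*

*Proof.* The cross effect is symmetric and the numbering of the orbits is arbitrary. So it suffices to prove $o_1$-stability in the first variable.

Fix $H$, objects $X_2,\dots,X_n\in\mathcal C^H$, and a cocartesian $(o_1)_+$-cube $Z$ over $H$. The $J_+$-cube
$$U\longmapsto Z_{U\cap(o_1)_+}\vee\bigvee_{i\ge2,\ U\cap o_i=\emptyset}X_i$$
is a coproduct of strongly cocartesian cubes, so $F$ takes it to a cartesian cube. By (C1), the cube
$$(U,W)\longmapsto F\Big(Z_U\vee\bigvee_{i\ge 2,\ i\notin W}X_i\Big),\qquad U\subseteq(o_1)_+,\quad W\subseteq\{2,\dots,n\},$$
is cartesian. Write $\phi(Z_U)$ for its total fibre in the $W$-direction. By (C3), the cube $\phi(Z)$ is cartesian. Hence so is
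$$\mathrm{cr}_nF(Z,X_2,\dots,X_n)=\operatorname{fib}\big(\phi(Z)\to\phi(*)\big).$$
Now apply (S). ∎

**Lemma 4.3.** *If $M:\mathcal C^{\times n}\to\mathrm{Sp}(\mathcal D)$ is symmetric, multilinear and $J$-stable, then $\langle M\rangle$ is $J$-excisive.*

*Proof.* Homotopy orbits in $\mathrm{Sp}(\mathcal D)$ and $\Omega^\infty$ preserve cartesian cubes. So it suffices to show that $U\mapsto M(X_U,\dots,X_U)$ has zero total fibre when $X$ is strongly cocartesian.

By (C2), $X_U$ is the wide pushout of the objects $X_{U\cap(o_i)_+}$ under $X_{U\cap\{+\}}$, naturally in $U$. Since $M$ preserves finite colimits in each variable, our cube is a finite colimit of cubes
$$Q_U=M(X_{U\cap A_1},\dots,X_{U\cap A_n}),\qquad A_j\in\{\{+\},(o_1)_+,\dots,(o_n)_+\}.$$
We show that each $Q$ has zero total fibre.

If some $(o_i)_+$ does not occur among the $A_j$, then $Q$ is constant in the $o_i$-direction and (C3) applies. Otherwise we may assume by symmetry that $A_i=(o_i)_+$ for all $i$. For subsets $\epsilon_i\subseteq\{+\}$, put
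$$N(\epsilon_1,\dots,\epsilon_n)=\operatorname{tfib}_{U\subseteq J}M\big(X_{(U\cap o_1)\cup\epsilon_1},\dots,X_{(U\cap o_n)\cup\epsilon_n}\big).$$

The fibre of an edge of the $n$-cube $N$ in direction $i$ is an iterated total fibre. Compute it first over $(o_i)_+$, in the $i$-th variable of $M$. The result is zero by (S), because $X$ restricts to a cocartesian $(o_i)_+$-cube and $M$ is $o_i$-stable.

So every edge of $N$ is an equivalence. Hence $N(\emptyset,\dots,\emptyset)\to N(\{+\},\dots,\{+\})$ is an equivalence. Its fibre is the total fibre of $Q$. ∎

### 4.3. Proofs of Theorems A and C

**Proof of A(2).** Necessity follows from A(1) and Lemma 4.2.

Conversely, let $F$ be $n$-excisive with $J$-stable cross effect. By (G1) and (G2),
$$F\simeq\operatorname{fib}\big(P_{n-1}F\to\langle\Sigma M_nF\rangle\big),\qquad \mathrm{cr}_nF\simeq\Omega^\infty M_nF.$$
The functor $\Omega^\infty$ commutes with $\Omega^J$ and is conservative on multilinear functors. So $M_nF$ is $J$-stable, and $\langle\Sigma M_nF\rangle$ is $J$-excisive by Lemma 4.3. By A(1), $P_{n-1}F$ is also $J$-excisive. Hence so is the fibre $F$. ∎

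**Proof of A(3).** By A(1),
$$P_JP_n\simeq P_J,\qquad P_JP_{n-1}\simeq P_{n-1}\simeq P_{n-1}P_J.$$
In particular $P_J$ preserves $n$-homogeneous functors, and on them it is the reflection onto the $J$-excisive ones. By (G2) and A(2), this reflection is $\langle M\rangle\mapsto\langle L_JM\rangle$. Now apply the left exact functor $P_J$ to the fibre sequence $P_nF\to P_{n-1}F\to\langle\Sigma M_nF\rangle$. ∎

**Proof of A(4).** The case $m<n$ follows from A(1). The case $m=n$ with $\mathrm{Iso}(J)\subseteq\mathrm{Iso}(J')$ follows from A(2) and Lemma 4.1.

For the converse, put $V=\mathbb R^J$, $W=\mathbb R^{J'}$ and $Q_W=\operatorname{colim}_r\Omega^{rW}\Sigma^{rW}$. The functor $F(X)=Q_W(X^{\wedge m})$ is $m$-homogeneous, with nontrivial cross effect
$$\mathrm{cr}_mF(X_1,\dots,X_m)\simeq\prod_{\Sigma_m}Q_W(X_1\wedge\dots\wedge X_m).$$
It is $J'$-excisive by A(2). Suppose that it is also $J$-excisive. Then $m\le n$ by A(1). If $m=n$, then $Q_W$ is $J$-stable by A(2).

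In that case let $H\in\mathrm{Iso}(J)$. An embedding $G/H\subseteq V$ gives a map
$$f:S^V\to G/H_+\wedge S^V\to S^V$$
of degree $|(G/H)^K|$ on $K$-fixed points. Since $Q_WS^0\simeq\Omega^VQ_WS^V$, some $G$-map $g:S^{rW}\to S^{rW}$ has the same fixed-point degrees.

Let $H'\supseteq H$ be the stabiliser of a generic vector of $W^H$. Then $W^{H'}=W^H$, so $\deg g^{H'}=\deg g^H\ne0$. Thus $H'$ fixes a point of $G/H$, which forces $H=H'\in\mathrm{Iso}(J')$. ∎

**Proof of Theorem C.** A $J$-homogeneous functor is reduced, since $P_\emptyset F\simeq *$. By (G1), (G2) and A(2), reduced $J$-excisive functors correspond to maps $P_{n-1}F\to\langle\Sigma M\rangle$ with $M$ $J$-stable.

By A(1) and A(3), $P_{J\setminus o}F\simeq *$ if and only if $P_{n-2}F\simeq *$ and $L_{J\setminus o}M_{n-1}F\simeq0$. The first condition says that $P_{n-1}F\simeq\langle M'\rangle$ with $M'=M_{n-1}F$. It also implies $P_{J'}F\simeq *$ whenever $J'$ has at most $n-2$ orbits. So the $J$-homogeneous functors correspond exactly to the stated triples. ∎

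## 5. Proof of Theorem D

Let $\mathbf{Sp}$ be the $G$-category of genuine equivariant spectra. Write $E^H$ for categorical and $\Phi^HE$ for geometric fixed points. We use these standard facts.

* The functors $\Phi^K$, for $K\le H$, are jointly conservative on $H$-spectra. Induction agrees with coinduction. Finite $G$-limits in $\mathbf{Sp}$ commute with all $G$-colimits.
* $\Phi^H$ takes the total fibre of an $S$-cube $X$ to the total fibre of the ordinary cube $U\mapsto\Phi^HX_U$, indexed by the $H$-invariant subsets of $S$ [D, 1.6].
* Genuine $H$-spectra are spectral Mackey functors on finite $H$-sets, compatibly with change of group. Suspension spectra of finite $H$-sets correspond to representable Mackey functors [GM; Na; CMNN, Appendix A].

We also use the following criterion.

**(R)** Let $\rho$ be a conservative functor of presentable stable ∞-categories that preserves limits and colimits, with left adjoint $\lambda$. If the unit $b\to\rho\lambda b$ is an equivalence on a set of generators, then $\rho$ is an equivalence.

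Indeed, the unit is then always an equivalence. The counit is one too, by the triangle identity and conservativity.

### 5.1. Mackey functors on pairs

A *bundle* is a surjection $S\to B$ of finite $G$-sets. A morphism of bundles is a commutative square that is surjective on each fibre. Every bundle is a disjoint union of bundles $G\times_HS\to G/H$, which we identify with pairs $(H,S)$. Up to conjugation, a morphism $(K,T)\to(H,S)$ consists of an inclusion $K\le H$ and a $K$-equivariant surjection $T\to S$.

A class $\mathscr Z$ of pairs is *closed* if it contains the target of every morphism whose source it contains.

**Lemma 5.1.** *The class $\mathscr Z_J$ is closed.*

*Proof.* Put $V=\mathbb R^J$. The condition $|J/H_s|=|J/H|$ says that $V^{H_s}=V^H$.

Consider a morphism $(K,T)\to(H,S)$ with source in $\mathscr Z_J$. Then $|S/H|\le|S/K|\le|T/K|\le n$. If $|S/H|<n$ we are done. Otherwise all these numbers equal $n$, so $H=KH_s$ for each $s\in S$. Choose $t\in T$ over $s$. Then $V^{H_s}\subseteq V^{K_t}=V^K$. So $V^{H_s}$ is fixed by $KH_s=H$. ∎

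Let $\mathscr Y$ be a difference of two closed classes. Define $\mathrm{Span}(\mathscr Y)$ as follows. Its objects are the finite disjoint unions of pairs in $\mathscr Y$. Its morphisms are the spans $x\leftarrow z\to y$ of such objects whose left leg is bijective on fibres.

To compose spans, take the ordinary pullback and discard the components outside $\mathscr Y$. This is a categorical pullback among disjoint unions of pairs in $\mathscr Y$, because $w\to z\to x$ with $w,x\in\mathscr Y$ forces $z\in\mathscr Y$. So $\mathrm{Span}(\mathscr Y)$ is an effective Burnside category in the sense of [Ba]. It is semiadditive under disjoint union.

Define $\mathrm{Mack}(\mathscr Y)$ to be the ∞-category of functors from $\mathrm{Span}(\mathscr Y)$ to spectra that preserve finite direct sums. Evaluation at $x\in\mathscr Y$ is corepresented by a compact object $R_x$, and these objects generate. The spectrum $R_x(y)$ is the group completion of the groupoid of spans from $x$ to $y$.

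### 5.2. An intermediate category

Let $\mathrm{Sur}$ be the $G$-category whose $H$-objects are the nonempty finite $H$-sets, with equivariant surjections as morphisms. Write $\mathrm{Sur}(S,T)$ for the $H$-set of all surjections $S\to T$.

For a $G$-functor $c:\mathrm{Sur}\to\mathbf{Sp}$ and $x=(H,S)$, put $c(x)=c(S)^H$. For closed $\mathscr Z$, let $\mathcal M_{\mathscr Z}$ be the ∞-category of those $c$ with $c(x)=0$ for all $x\notin\mathscr Z$. The complement of $\mathscr Z$ is stable under passing to subgroups. So it is equivalent to require $\Phi^Hc(S)=0$ for all $(H,S)\notin\mathscr Z$.

For $x=(H,S)\in\mathscr Z$, consider the possibly empty family of subgroups
$$\mathcal U_x=\{K\le H:(K,S)\notin\mathscr Z\}.$$
Let $\widetilde E\mathcal U_x$ be the cofibre of $(E\mathcal U_x)_+\to S^0$, and put
$$a_x=\mathrm{Ind}_H^G\big(\widetilde E\mathcal U_x\wedge\Sigma^\infty_+\mathrm{Sur}(S,-)\big).$$
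Here $\mathrm{Ind}_H^G$ is left adjoint to restriction from $G$-functors to $H$-functors. The $K$-geometric fixed points of an induced functor are the sum, over $(G/H)^K$, of conjugates of geometric fixed points of the original functor.

**Lemma 5.2.** *The object $a_x$ lies in $\mathcal M_{\mathscr Z}$ and corepresents evaluation at $x$ there. In particular, these objects generate $\mathcal M_{\mathscr Z}$.*

*Proof.* The spectrum $\Phi^K(\widetilde E\mathcal U_x\wedge\Sigma^\infty_+\mathrm{Sur}(S,T))$ vanishes unless $(K,S)\in\mathscr Z$ and there is a $K$-surjection $S\to T$. In that case $(K,T)\in\mathscr Z$. Hence $a_x\in\mathcal M_{\mathscr Z}$.

By the Yoneda lemma, $\mathrm{map}(a_x,c)\simeq\mathrm{map}_H(\widetilde E\mathcal U_x,c(S))$. If $c\in\mathcal M_{\mathscr Z}$, then $c(S)$ restricts to zero on each member of $\mathcal U_x$. So this spectrum is $c(S)^H$. ∎

**Proposition 5.3.** *For closed $\mathscr Z$ there is an equivalence $\Theta:\mathrm{Mack}(\mathscr Z)\to\mathcal M_{\mathscr Z}$ with $(\Theta M)(x)=M(x)$ for $x\in\mathscr Z$.*

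*Proof.* Let $\tau$ discard the components of a bundle that lie outside $\mathscr Z$. Since $\mathscr Z$ is closed, $\tau$ is right adjoint to the inclusion. It preserves pullbacks, disjoint unions and fibrewise bijections, so it induces a functor on span categories.

For $M\in\mathrm{Mack}(\mathscr Z)$ and a bundle $S\to B$, the assignment
$$(C\to B)\longmapsto M\tau(S\times_BC\to C)$$
is a spectral Mackey functor on finite $G$-sets over $B$. For $B=G/H$ this is a genuine $H$-spectrum. The construction is functorial in fibrewise surjections over $B$ and compatible with base change in $B$. This defines $\Theta$. It is conservative and preserves limits and colimits, since these are computed by evaluation at pairs.

By Lemma 5.2, the left adjoint takes $a_x$ to $R_x$. By (R), it remains to show that the unit $a_x(y)\to R_x(y)$ is an equivalence for $x=(H,S)$ and $y=(T\to B)$ in $\mathscr Z$.

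Let $E$ be the finite $H$-set $\coprod_{b\in B}\mathrm{Sur}(S,T_b)$. Since induction agrees with coinduction,
$$a_x(y)\simeq(\widetilde E\mathcal U_x\wedge\Sigma^\infty_+E)^H.$$
A span from $x$ to $y$ among all bundles is the same as a finite $H$-set $C$ over $E$. Its apex is $G\times_H(C\times S)\to G\times_HC$. This apex has all components in $\mathscr Z$ exactly when $C$ has no isotropy in $\mathcal U_x$.

In the Mackey model, $(\Sigma^\infty_+E)^H$ is the group completion of the groupoid of all finite $H$-sets over $E$. The unit is classified by the identity span. So, by Yoneda, the composite
$$(\Sigma^\infty_+E)^H\to a_x(y)\to R_x(y)$$
is induced by taking the span associated with $C$ and applying $\tau$. That is, it discards the orbits of $C$ with isotropy in $\mathcal U_x$.

Decomposing $C$ by orbit type gives the tom Dieck splitting
$$(\Sigma^\infty_+E)^H\simeq\bigoplus_{(K)}\Sigma^\infty_+(E^K)_{hW_HK},\qquad W_HK=N_HK/K.$$
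It is natural in $E$, and so extends by colimits to all $H$-spaces. Consequently the sum of the terms with $K\notin\mathcal U_x$ maps by an equivalence to $a_x(y)$. By the previous paragraph it also maps by an equivalence to $R_x(y)$. So the unit is an equivalence. ∎

### 5.3. Excisive functors

Let $F$ be a reduced $G$-functor from finite pointed complexes to $\mathbf{Sp}$. For a nonempty finite $H$-set $S$, let $c_F(S)$ be the $H$-spectrum of natural transformations $\Sigma^\infty(-)^{\wedge S}\to F$. A surjection $S\to T$ gives a diagonal $X^{\wedge T}\to X^{\wedge S}$, so $c_F$ is a $G$-functor on $\mathrm{Sur}$.

The space $X^{\wedge S}$ is the total cofibre of the cube of products $X^U$, for $U\subseteq S$. By Yoneda,
$$c_F(S)\simeq\operatorname{tfib}_{U\subseteq S}F(S_+/U_+).$$
So $F\mapsto c_F$ commutes with limits, colimits, induction and smashing with pointed $H$-spaces. If $S_1,\dots,S_m$ are the $H$-orbits of $S$, then
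$$\Phi^Hc_F(S)\simeq\mathrm{cr}_m(\Phi^HF)(S_{1+},\dots,S_{m+}).\tag{5.1}$$

Let $\mathscr Z_n$ be the closed class of pairs with at most $n$ orbits.

**Proposition 5.4.** *The functor $F\mapsto c_F$ is an equivalence from reduced $n$-excisive functors to $\mathcal M_{\mathscr Z_n}$.*

*Proof.* A functor $F$ is $n$-excisive if and only if every $\Phi^HF$ is. In that case $c_F\in\mathcal M_{\mathscr Z_n}$ by (5.1). Reduced $n$-excisive functors form a presentable stable ∞-category with pointwise limits and colimits. We check the remaining conditions of (R).

Suppose $c_F=0$. If $\Phi^HF$ is $m$-excisive with $m\geq1$, its $m$-th cross effect is multilinear. By (5.1) it vanishes on tuples of orbits, hence on all tuples of finite complexes. So $\Phi^HF$ is $(m-1)$-excisive. By downward induction $F=0$. Thus our functor is conservative.

For $x=(H,S)\in\mathscr Z_n$, put
$$N_x=\mathrm{Ind}_H^G\big(\widetilde E\mathcal U_x\wedge\Sigma^\infty(-)^{\wedge S}\big).$$
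Before induction, its $K$-geometric fixed points vanish if $|S/K|>n$. Otherwise they are $\Sigma^\infty\bigwedge_{[s]\in S/K}X^{K_s}$, the diagonal of a multilinear functor of at most $n$ variables. So $N_x$ is $n$-excisive. As in Lemma 5.2, it corepresents $F\mapsto c_F(x)$ on reduced $n$-excisive functors. Hence the left adjoint takes $a_x$ to $N_x$.

The unit $a_x\to c_{N_x}$ is obtained by applying $\mathrm{Ind}_H^G(\widetilde E\mathcal U_x\wedge-)$ to the map
$$u:\Sigma^\infty_+\mathrm{Sur}(S,-)\longrightarrow c_{\Sigma^\infty(-)^{\wedge S}}$$
that classifies the identity transformation. At a $K$-set $T$, the map $u$ lifts the inclusion of $\Sigma^\infty_+\mathrm{Sur}(S,T)$ into $\Sigma^\infty(T_+)^{\wedge S}=\Sigma^\infty_+\mathrm{Map}(S,T)$.

The $K$-geometric fixed points of its target are the total fibre of
$$U\longmapsto\Sigma^\infty_+\mathrm{Map}_K(S,T\setminus U),$$
where $U$ runs over the $K$-invariant subsets of $T$. This cube splits as a sum over the $K$-maps $f:S\to T$. If $f$ misses an orbit, its summand is constant in that direction and has zero total fibre. If $f$ is surjective, its summand is the sphere spectrum at $U=\emptyset$ and zero elsewhere.

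So the total fibre is the summand of the initial vertex indexed by the surjections. Thus $\Phi^Ku$ is an equivalence for all $K$ and $T$, and $u$ is an equivalence. ∎

**Proposition 5.5.** *Let $J$ have $n$ orbits. A reduced $n$-excisive $F$ is $J$-excisive if and only if $c_F\in\mathcal M_{\mathscr Z_J}$.*

*Proof.* Put $M=\mathrm{cr}_nF$ and $V=\mathbb R^J$. By A(2) and symmetry, $F$ is $J$-excisive if and only if
$$t:M(X,\mathbf Y)\to\Omega^VM(S^V\wedge X,\mathbf Y)$$
is a $\Phi^H$-equivalence for all $H$ and all finite pointed $H$-complexes $X$ and $\mathbf Y=(Y_2,\dots,Y_n)$.

Fix $H$ and write $V=V^H\oplus V'$. Restriction $\Omega^V\to\Omega^{V^H}$ is a $\Phi^H$-equivalence, since $S^V/S^{V^H}$ is built from finitely many cells with proper isotropy. Its composite with $t$ is
$$M(X,\mathbf Y)\to M(S^{V'}\wedge X,\mathbf Y)\simeq\Omega^{V^H}M(S^V\wedge X,\mathbf Y).$$
The first map is induced by $S^0\to S^{V'}$, and the equivalence holds by linearity. So, with $S(V')$ the unit sphere, $\Phi^Ht$ is an equivalence exactly when
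$$\Phi^HM(S(V')_+\wedge X,\mathbf Y)=0.$$

This holds for all $X$ if and only if $\Phi^HM(H/K_+,\mathbf Y)=0$ whenever $(V')^K\ne0$. In one direction, all cells of $S(V')_+\wedge X$ have such isotropy. In the other, such an $H/K_+$ is a retract of $S(V')_+\wedge H/K_+$.

By multilinearity it suffices to test on orbits in the variables $\mathbf Y$. Finally, $(V')^K\ne0$ means that $|J/K|>|J/H|$. By (5.1), the condition is therefore that $\Phi^Hc_F(S)=0$ for all $(H,S)\in\mathscr Z_n\setminus\mathscr Z_J$. ∎

Propositions 5.3–5.5 give the first equivalence of Theorem D.

### 5.4. Homogeneous functors

We identify $\mathrm{Mack}(\mathscr Z)$ with $\mathcal M_{\mathscr Z}$. The next argument follows the pattern of Glasman's stratification of Mackey functors [Gl].

**Lemma 5.6.**

1. *Let $\mathscr Z'\subseteq\mathscr Z$ be closed. Restriction identifies the left orthogonal of $\mathcal M_{\mathscr Z'}$ in $\mathcal M_{\mathscr Z}$ with $\mathrm{Mack}(\mathscr Z\setminus\mathscr Z')$.*
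2. *Let $\mathscr Z',\mathscr Z''$ be closed. Every object of $\mathcal M_{\mathscr Z'\cup\mathscr Z''}$ is an extension of an object of $\mathcal M_{\mathscr Z'}$ by an object of $\mathcal M_{\mathscr Z''}$.*

*Proof.* (1) Let $\mathcal L\subseteq\mathcal M_{\mathscr Z}$ be the localising subcategory generated by the $R_x$ with $x\in\mathscr Z\setminus\mathscr Z'$. Its right orthogonal is $\mathcal M_{\mathscr Z'}$. So $\mathcal L$ is the left orthogonal of $\mathcal M_{\mathscr Z'}$, and every object of $\mathcal M_{\mathscr Z}$ is an extension of an object of $\mathcal M_{\mathscr Z'}$ by an object of $\mathcal L$.

A pair that maps to a pair outside $\mathscr Z'$ lies outside $\mathscr Z'$. Hence $\mathrm{Span}(\mathscr Z\setminus\mathscr Z')$ is a full subcategory of $\mathrm{Span}(\mathscr Z)$. The left adjoint of restriction therefore preserves the compact objects $R_x$ and their mapping spectra. So it is fully faithful with image $\mathcal L$.

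(2) Take $\mathscr Z=\mathscr Z'\cup\mathscr Z''$ in (1). It suffices to show that $\mathcal L\subseteq\mathcal M_{\mathscr Z''}$. Consider a span of pairs $x\leftarrow z\to y$ in $\mathscr Z$ with $x\notin\mathscr Z'$. Then $z\notin\mathscr Z'$, so $z\in\mathscr Z''$, so $y\in\mathscr Z''$. Hence $R_x\in\mathcal M_{\mathscr Z''}$. ∎

A reduced functor satisfies $P_{J'}F\simeq0$ exactly when it is left orthogonal to all reduced $J'$-excisive functors. So the $J$-homogeneous functors correspond to the objects of $\mathcal M_{\mathscr Z_J}$ that are left orthogonal to $\mathcal M_{\mathscr Z_{J'}}$ for every $J'\subsetneq J$.

By Lemma 5.6(2) and induction, this is the same as being left orthogonal to $\mathcal M_{\mathscr Z'}$, where $\mathscr Z'=\bigcup_{J'\subsetneq J}\mathscr Z_{J'}$. By Lemma 5.6(1), these objects form $\mathrm{Mack}(\mathscr F_J)$. This proves Theorem D. ∎

## 6. Examples and two corrections

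The two statements of [D] discussed in this section were not used above.

### 6.1. Homogeneous functors need not deloop genuinely

Theorem 3.12 of [D] asserts that a $J$-homogeneous functor to pointed $G$-spaces lifts to spectra on the universe generated by $\mathbb R^J$. The following is a counterexample.

**Proposition 6.1.** *For $G=C_4$ there is a $3G$-homogeneous functor $F$ of pointed $G$-spaces such that $F(S^0)$ is not the infinite loop space of a genuine $G$-spectrum.*

*Proof.* Let $N=C_2\le G$ and $A=S^2\wedge E(G/N)_+\wedge\widetilde EG$. Then $A^N\simeq S^2$, while $A^e$ and $A^G$ are contractible. With $Q=\operatorname{colim}_r\Omega^r\Sigma^r$, put
$$F(X)=Q(A\wedge X^{\wedge G}).$$
The $e$-fixed and $G$-fixed points of $F(X)$ are contractible, and $F(X)^N\simeq Q(S^2\wedge X^e\wedge X^e)$. So $F$ is $2$-homogeneous.

The $N$-component of $M_2F(\Sigma^{rG}X,\Sigma^{rG}Y)$ is $8r$-connective, and its other components vanish. On applying $\Omega^{2rG}$, only cells of $S^{2rG}$ with isotropy $N$ contribute, and these have dimension at most $4r$. The result is $4r$-connective. Hence $L_{2G}M_2F=0$, and $F$ is $3G$-homogeneous by Theorem C.

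Now $\pi_2F(S^0)^G=0$, while $\pi_2F(S^0)^N=\mathbb Z$ with trivial action of $G/N$. For a genuine infinite loop space, the double coset formula would make $\mathrm{res}^G_N\circ\mathrm{tr}_N^G$ multiplication by $2$ on $\mathbb Z$. This cannot factor through $0$. ∎

### 6.2. The identity functor

Let $I$ be the identity of pointed $G$-spaces and $\partial_n$ the classical $n$-th derivative of the identity. Let $\Sigma^\infty_J$ denote the suspension spectrum on the universe generated by $\mathbb R^J$.

**Corollary 6.2.** *For every $J$ with $n\ge1$ orbits there is a natural fibre sequence*
$$P_JI(X)\to P_{n-1}I(X)\to\Omega^\infty\Sigma\big(\partial_n\wedge\Sigma^\infty_JX^{\wedge n}\big)_{h\Sigma_n}.$$

*Proof.* The classical tower of $I$ is computed on fixed points. So $M_nI$ is the naive $G$-spectrum $\partial_n\wedge X_1\wedge\dots\wedge X_n$. Its natural symmetric map to $\partial_n\wedge\Sigma_J^\infty(X_1\wedge\dots\wedge X_n)$ is the reflection (S) in the first variable. The target is $J$-stable in every variable, so it is $L_JM_nI$. Now apply A(3). ∎

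This shows that the wedge formula for the layers in [D, 5.1] cannot hold as stated. Take $G=C_2\times C_2$ and $X=S^d$ with trivial action and $d\ge4$. By the corollary, $P_{2G}I(X)^G$ and $P_GI(X)^G$ are $(d-1)$-connected. So $\pi_{d-2}$ of the fibre of the map between them vanishes.

In the wedge formula for this fibre, the regular $G$-set contributes $(S^{d-2}\vee S^{d-2})\wedge BG_+$ to the geometric $G$-fixed points [D, 5.2]. Indeed, it has three proper nontrivial invariant partitions, so the $G$-fixed points of its partition complex are $S^2\vee S^2$. Rationally, geometric fixed points are a summand of categorical fixed points. The formula would therefore give $\pi_{d-2}\neq0$.
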